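\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}

\title[Nakagawa's conjecture in characteristic two]
{Nakagawa's conjecture on pairs of quadratic forms in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
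\subjclass[2020]{11E12, 11R16, 11R58}
\keywords{quartic ring, quadratic form, function field, reflection theorem.}

\begin{document}
\maketitle

\section{Introduction}
Let $n=2k+1\geq 3$, and let $P_j$ be the space of binary forms of degree $j$ in $u_1,u_2$.
We regard a pair of quadratic forms in $n$ variables as one quadratic form
$x=u_1x_1+u_2x_2$ with values in $P_1$, and a pair of symmetric matrices of degree $n$ as
one matrix $y=u_1y_1+u_2y_2$. We denote the two spaces by $V$ and $\hat V$. Let $\beta_x$
be the matrix of the polar form $x(v+v')-x(v)-x(v')$, and put
\[ f_x=\tfrac12\det\beta_x\in P_n,\qquad f_y=\det y\in P_n. \]
Both are $\SL_n$-invariant polynomials with integer coefficients, so they make sense over
any ring. For $n=3$, the orbits in $V$ parametrize quartic rings with cubic resolvent
$f_x$, over $\mathbb Z$ by Bhargava \cite{B3} and over any base by Wood \cite{Wo}. The
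orbits in $\hat V_{\mathbb Z}$ describe ideal classes of order two in cubic rings \cite{B2}.

We recall what is known about the numbers of orbits. For binary cubic forms, an identity
between the class numbers of two dual lattices was found by Ohno \cite{Oh} and proved by
Nakagawa \cite{N98}. In \cite{N17}, Nakagawa conjectured an analogue for the zeta functions
of $V_{\mathbb Z}$ and $\hat V_{\mathbb Z}$ with $n=3$. Let $h_1,h_2,h_3$ be the weighted
numbers of orbits in $V_{\mathbb Z}$ with a given invariant $f$ and with $4,2,0$ real zeros
respectively, and define $\hat h_i$ similarly. The identities in question can be written
\begin{equation}\label{eq:NAK}
h_1=\tfrac14(\hat h_1+\hat h_3),\qquad h_2=\tfrac12\hat h_2,\qquad
h_3=\tfrac14(3\hat h_1-\hat h_3).
\end{equation}
Here $4$ and $2$ are the orders of the real isotropy groups, and the other coefficients are
sums of character values. Nakagawa proved \eqref{eq:NAK} when $f$ defines an order of
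square free index in a cubic field. O'Dorney \cite{OD2} proved it for all $f$ of nonzero
discriminant, with the help of a computer. He extended it to number fields unramified at
$2$, and stated a conjecture for every odd $n$. His local theorem for $n=3$ also covers
function fields of odd characteristic.

Characteristic two is excluded in that work. It is the only characteristic in which $V$ and
$\hat V$ are different representations. Quartic algebras can then have arbitrarily wild
ramification, and the generic isotropy group scheme in $\hat V$ is infinitesimal. In this
paper we prove the conjectured reflection over every global field of characteristic two.
We allow every odd $n$ and every square free $f$, including inseparable $f$, and we put no
condition on the index or the content.

Let $F$ be a local or global field of characteristic two, and let $f\in P_n$ be square free
in $F[u_1,u_2]$. We denote by $H_f(F)$ and $\hat H_f(F)$ the sets of $\SL_n(F)$-orbits with
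invariant $f$ in $V_F$ and $\hat V_F$. We shall see that both are abelian groups of
exponent at most two, that all orbits in $H_f(F)$ have the same finite isotropy group
$\Gamma_f(F)$, and that those in $\hat H_f(F)$ have trivial isotropy group. If $F$ is
local, an explicit residue symbol
\[ [x,y]\in\{\pm1\}, \]
defined in \eqref{eq:SYMBOL}, identifies $\hat H_f(F)$ with the character group of $H_f(F)$.

Let $X$ be a smooth projective curve over a finite field of characteristic two, with
function field $K$. Let $S$ be a finite set of places, possibly empty, and put
$U=X\smallsetminus S$. We fix a vector bundle $\mathcal E$ of rank two and a line bundle
$\mathcal D$ on $U$, and identify their generic fibres with $P_1$ and $K$. By a
\textit{quadratic pair} (resp.\ \textit{symmetric pair}) on $U$ we mean a vector bundle
$\mathcal V$ of rank $n$, with an isomorphism $\det\mathcal V\cong\mathcal D$ and a
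quadratic (resp.\ symmetric bilinear) form on $\mathcal V$ with values in $\mathcal E$. Its
invariant is a section of $\Sym^n\mathcal E\otimes\mathcal D^{-2}$. If $U$ is the spectrum
of a principal ideal domain $A$, the isomorphism classes are just the $\SL_n(A)$-orbits in
$V_A$ and $\hat V_A$.

For $x_S=(x_v)\in\prod_{v\in S}H_f(K_v)$, let $h(f,x_S)$ be the number of classes of
quadratic pairs on $U$ which have invariant $f$ and lie in the orbit $x_v$ at each
$v\in S$. Each class is counted with weight $1/|\operatorname{Aut}|$. Let $\hat L(f)$ be
the set of classes of symmetric pairs on $U$ with invariant $f$.

\begin{mainthm}\label{thm:GLOBAL}
Let $n\geq3$ be odd, and let $f$ be a section of $\Sym^n\mathcal E\otimes\mathcal D^{-2}$
which is square free as a binary form over $K$. Then $\hat L(f)$ is finite, and for every
$x_S$ we have
\[ h(f,x_S)=\sum_{y\in\hat L(f)}\ \prod_{v\in S}\frac{[x_v,y]}{|\Gamma_f(K_v)|}. \]
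In particular, on the complete curve $X$, the weighted number of quadratic pairs with
invariant $f$ equals the number of symmetric pairs with invariant $f$.
\end{mainthm}

For $n=3$, $U=X$ and $\mathcal D=\det\mathcal E$, the left hand side counts quartic covers
of $X$ with a given cubic resolvent. So the zeta functions of $V$ and $\hat V$ over $X$
agree term by term. For $n=3$ and $x_S=0$ we obtain the counterpart of the first two
identities in \eqref{eq:NAK}; see Corollary \ref{cor:QUARTIC}.

The theorem follows from a local one. Let $F$ be a local field with ring of integers $\cO$,
and give $\cO^n$ volume one. We denote by $J(x)$ (resp.\ $\hat J(y)$) the number of
lattices of volume one in $F^n$ on which $x$ (resp.\ $y$) is integral.

\begin{mainthm}\label{thm:LOCAL}
Let $F$ be a local field of characteristic two, let $n\geq3$ be odd, and let $f\in P_n$ be
square free. Then $J$ has finite support on $H_f(F)$, and for every $y\in\hat H_f(F)$ we have
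\[ \hat J(y)=\frac1{|\Gamma_f(F)|}\sum_{x\in H_f(F)}[x,y]\,J(x). \]
\end{mainthm}

We also obtain a formula for the common value, which for $n=3$ is a short divisor sum
(Corollary \ref{cor:FORMULA}). The proof rests on the equality $[F:F^2]=2$. It allows us to
replace a symmetric pair by a pair of alternating forms and four linear forms, and this
reveals symmetries which change $f$ but preserve both sides of Theorem \ref{thm:LOCAL}. The
argument is special to characteristic two and gives nothing new over number fields.

The deduction of a global reflection theorem from a local Fourier identity by Poisson
summation follows O'Dorney \cite{OD1}. For separable $f$, the normal form in Section 3 is
due to Dolgachev and Duncan \cite{DD}. The idea of showing that a difference of orbital
integrals vanishes by comparing its support with its Fourier transform is taken from
Beuzart-Plessis \cite{BP}.

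The paper is arranged as follows. Section 2 contains the linear algebra of alternating
pairs. We classify the orbits in $V$ in Section 3 and those in $\hat V$ in Section 4. We
count lattices in Section 5. Theorem \ref{thm:LOCAL} is proved in Section 6 and Theorem
\ref{thm:GLOBAL} in Section 7.

\section{Pairs of alternating forms}
From now on $F$ is a local or global field of characteristic two. We put $u_1=t$, $u_2=1$,
and write elements of $P_j$ as polynomials of degree at most $j$, in $t$ or in an auxiliary
variable $s$. The words coprime and square free, and the resultant $\Res$, always refer to
binary forms. Elements of $P_i\otimes P_j$ are written as polynomials in $(s,s')$.

Let $\cS$ be the space of pairs $\xi=(\xi_1,\xi_2)$ of symmetric tensors in
$P_{k-1}\otimes P_{k-1}$. Let $\cA\subset\cS$ be the subspace of pairs of alternating
tensors, that is, those with zero diagonal coefficients. We define
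\[ e:\cS\to P_k\otimes P_{k-1},\qquad e(\xi)=\xi_1+s\xi_2, \]
and denote by $\Delta:P_k\otimes P_{k-1}\to P_{n-2}$ the multiplication map.

\begin{lem}\label{lem:E}
The map $e$ is an isomorphism defined over $\mathbb F_2$, and $e(\cA)=\ker\Delta$.
\end{lem}
\begin{proof}
If $\xi_1+s\xi_2=0$, then $\xi_1+s'\xi_2=0$ by symmetry, so $\xi=0$. Both spaces have
dimension $k(k+1)$. Further, $\xi_i(t,t)$ is the polynomial in $t^2$ whose coefficients are
the diagonal coefficients of $\xi_i$. So $\Delta e(\xi)=\xi_1(t,t)+t\xi_2(t,t)$ vanishes
exactly when $\xi\in\cA$.
\end{proof}

Let $\cR$ be the space of pairs $R=tR_1+R_2$ of quadratic forms on $P_{k-1}$. A quadratic
form is the same as a linear form on symmetric tensors, by $R_i(p\otimes p)=R_i(p)$. Thus
$\cR$ is dual to $\cS$ under $\langle R,\xi\rangle=R_1(\xi_1)+R_2(\xi_2)$, and the
restriction of $R$ to $\cA$ is its polar form.

Using monomial bases, we identify $F^n$ with $W=P_k^*\oplus P_{k-1}$. We put
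\[ x^0(\lambda,p)=\lambda\bigl((s+t)p(s)\bigr)\in P_1, \]
where $\lambda$ acts on the variable $s$, and we denote the polar form of $x^0$ by
$\beta^0$. The additive group $N=(P_k\otimes P_{k-1})^*$ acts on $W$ by
\[ \nu\cdot(\lambda,p)=(\lambda+\nu_p,\,p),\qquad \nu_p=\nu(\,\cdot\otimes p). \]
If $e^*:N\to\cR$ is the transpose of $e$, then
\begin{equation}\label{eq:NACT}
x^0\circ\nu=x^0+e^*\nu .
\end{equation}
We regard $P_{n-2}^*$ as a subgroup of $N$ by means of $\Delta$. By Lemma \ref{lem:E}, it
consists of those $\nu$ for which $e^*\nu$ has zero polar form.

Let $\beta=t\beta_1+\beta_2$ be a pair of alternating forms on $W$. For
$a_1,\dots,a_j\in W^*$ with $j$ odd, let $\Pf(\beta;a_1,\dots,a_j)$ be the Pfaffian of the
matrix $\beta$ bordered by the $a_i$, with a zero block in the corner. We define the vector
$w(\beta)\in W\otimes P_k$ by $a(w(\beta))=\Pf(\beta;a)$. It lies in the kernel of $\beta$,
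the adjugate of $\beta$ is $w(\beta)\,{}^tw(\beta)$, and
$w(\beta\circ g)=(\det g)\,g^{-1}w(\beta)$. We have
\begin{equation}\label{eq:HALF}
f_x=x(w(\beta_x)).
\end{equation}
To see this, write $x(v)={}^tvCv$ over $\mathbb Z$ and expand the determinant of
$(C-{}^tC)+2\,{}^tC$ modulo $4$.

The form $\beta^0$ has rank $2k$ at every point of $\mathbb P^1$, and its kernel is spanned
by the evaluation functional $w^0:\sigma\mapsto\sigma(t)$ on $P_k$. Since everything is
defined over $\mathbb F_2$, we have $w(\beta^0)=w^0$. The following is a case of
Kronecker's theory of singular pencils.

\begin{lem}\label{lem:KRON}
If the coordinates of $w(\beta)$ are coprime, then $\beta$ is $\SL_n(F)$-equivalent to
$\beta^0$. The isotropy group of $\beta^0$ in $\SL_n(F)$ is $P_{n-2}^*\subset N$.
\end{lem}
\begin{proof}
Write $w=w(\beta)=\sum_{i=0}^kw_it^i$. On $\mathbb P^1$, the kernel of the surjection
$w:W^*\otimes\cO_{\mathbb P^1}\to\cO_{\mathbb P^1}(k)$ is the image of
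$W\otimes\cO_{\mathbb P^1}(-1)$ under $\beta$, so its $H^1$ vanishes. Hence $W^*\to P_k$ is
surjective, which means that the $w_i$ are linearly independent.

Put $w_{-1}=w_{k+1}=0$. From $\beta w=0$ we get $\beta_1w_{i-1}=\beta_2w_i$. Therefore
$\beta_1(w_i,w_j)=\beta_1(w_{i+1},w_{j-1})$, and by iteration the span $W_0$ of the $w_i$ is
isotropic for $\beta$. For $v\in W$ put $p_v=\sum_i\beta_1(w_i,v)s^i\in P_{k-1}$. Then
$\beta(w_i,v)$ is the coefficient of $s^i$ in $(s+t)p_v$. Since $\beta$ has rank $2k$, it
has no isotropic subspace of dimension $k+2$. So $v\mapsto p_v$ induces an isomorphism
$W/W_0\cong P_{k-1}$.

After a change of basis carrying $w$ to $w^0$, the form $\beta$ thus differs from $\beta^0$
by an alternating pair on $P_{k-1}$. This can be removed by \eqref{eq:NACT} and Lemma
\ref{lem:E}. The total change of basis has determinant one, by the transformation law of $w$.

An element of $\SL_n(F)$ fixing $\beta^0$ fixes $w^0$. So it is the identity on $P_k^*$,
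and hence on the quotient $P_{k-1}$. It therefore lies in $N$, and by \eqref{eq:NACT} the
isotropy group is $P_{n-2}^*$.
\end{proof}

The Bezoutian of $\sigma_1,\sigma_2\in P_k$ is the symmetric tensor
\[ B(\sigma_1,\sigma_2)=\frac{\sigma_1(s)\sigma_2(s')+\sigma_1(s')\sigma_2(s)}{s+s'} . \]
We regard it as a linear map $P_{k-1}^*\to P_{k-1}$. Its determinant is
$\Res(\sigma_1,\sigma_2)$.

\begin{lem}\label{lem:PF}
For $a_i=(\sigma_i,b_i)\in W^*=P_k\oplus P_{k-1}^*$, we have $\Pf(\beta^0;a_1)=\sigma_1$ and
\[ \Pf(\beta^0;a_1,a_2,a_3)
=B(\sigma_2,\sigma_3)b_1+B(\sigma_1,\sigma_3)b_2+B(\sigma_1,\sigma_2)b_3. \]
\end{lem}
\begin{proof}
The first formula says that $w(\beta^0)=w^0$. Both sides of the second are alternating
trilinear forms. So, extending scalars to $F(t)$, we may assume that $a_i(w^0)=0$ for
$i=2,3$. Then $a_i=\beta^0(\cdot,v_i)$ for some $v_i=(\lambda_i,p_i)$, that is,
$\sigma_i=(s+t)p_i$ and $b_i=\lambda_i((s+t)\,\cdot\,)$. Row and column operations show that
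the left hand side is
\[ a_1(w^0)\,\beta^0(v_2,v_3)=\sigma_1(t)\bigl(b_2(p_3)+b_3(p_2)\bigr). \]
At $s'=t$ we have $B(\sigma_2,\sigma_3)=0$ and $B(\sigma_1,\sigma_i)=\sigma_1(t)p_i(s)$.
Hence the right hand side has the same value.
\end{proof}

\section{Pairs of quadratic forms}
We choose $T\in F\smallsetminus F^2$. Then $F=F^2\oplus TF^2$, and the space of
differentials of $F$ is $\Omega=F\,dT$. We put
\[ (m_1,m_2,m_3,m_4)=(1,T,t,Tt),\qquad m_i'=Tt/m_i, \]
and regard these as elements of $P_1$. Every $f\in P_n$ is uniquely written as
\begin{equation}\label{eq:ALPHA}
f=\sum_{i=1}^4m_i\alpha_i^2,\qquad\alpha_i\in P_k .
\end{equation}
By uniqueness, $f$ is square free if and only if the $\alpha_i$ are coprime. In particular,
this property passes from a global field to its completions. We assume it from now on.

Put $\phi_f(\lambda)=\sum m_i\lambda(\alpha_i)^2$. This is the unique pair of quadratic
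forms on $P_k^*$ with zero polar form such that $\phi_f(w^0)=f$, so it does not depend on
$T$. For $R\in\cR$ and $\nu\in N$ we put
\[ x_R(\lambda,p)=\phi_f(\lambda)+x^0(\lambda,p)+R(p),\qquad
(\wp\nu)(p)=(e^*\nu)(p)+\phi_f(\nu_p). \]
The map $\wp:N\to\cR$ is an additive polynomial map with derivative $e^*$. Hence its kernel
is finite. If $F$ is local, its image is open and its Jacobian is one. By \eqref{eq:NACT},
\begin{equation}\label{eq:WP}
x_R\circ\nu=x_{R+\wp\nu}.
\end{equation}

\begin{prop}\label{prop:QUAD}
The map $R\mapsto x_R$ induces a bijection $\cR/\wp N\to H_f(F)$, and the isotropy group of
$x_R$ is $\Gamma_f(F)=\ker\wp$. Every orbit has a representative with $R=e^*r$,
$r\in P_{n-2}^*$.
\end{prop}
\begin{proof}
If $f_x=f$, the coordinates of $w(\beta_x)$ are coprime by \eqref{eq:HALF}. So we may assume
$\beta_x=\beta^0$. Then $x+x^0$ has zero polar form, and \eqref{eq:HALF} shows that $x=x_R$
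with $R=e^*r$.

For arbitrary $R$, the polar form of $x_R$ is a translate of $\beta^0$ under $N$. Hence
$x_R$ has invariant $f$, and by Lemma \ref{lem:KRON} an element of $\SL_n(F)$ carrying $x_R$
to $x_{R'}$ lies in $N$. We conclude by \eqref{eq:WP}.
\end{proof}

We next determine the characters of $H_f(F)$ for a local field $F$. For $\omega\in\Omega$ we
put $\psi(\omega)=(-1)^{\Tr\operatorname{res}\omega}$, where the trace goes from the residue
field to $\mathbb F_2$. The Cartier operator replaces the residue of a differential by its
square root, so
\begin{equation}\label{eq:CARTIER}
\psi\bigl((c^2+Tc'^2)\,dT\bigr)=\psi(c'\,dT).
\end{equation}
The characters of $\cR$ are the maps $R\mapsto\psi\langle R,\xi\rangle$ with
$\xi\in\cS\otimes\Omega$. Each such $\xi$ is uniquely written as
\begin{equation}\label{eq:XI}
\xi=\Bigl(\xi'+\bigl(T\tau_3^{\otimes2}+\tau_4^{\otimes2},\
T\tau_1^{\otimes2}+\tau_2^{\otimes2}\bigr)\Bigr)dT,
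\qquad\xi'\in\cA,\ \tau_i\in P_{k-1}.
\end{equation}
We put
\begin{equation}\label{eq:SIGMA}
\omega=\Delta e(\xi)=\sum m_i'\tau_i^2\,dT\in P_{n-2}\otimes\Omega,\qquad
\sigma_i=\alpha_i+m_i'\tau_i\in P_k .
\end{equation}
Note that $\omega$ and $\tau=(\tau_i)$ determine each other.

For $\nu\in N$ we have
$\langle e^*\nu,\xi\rangle=\nu\bigl(e(\xi')+\sum m_i'\tau_i\otimes\tau_i\bigr)dT$. The
pairing of $\xi$ with the form $\phi_f(\nu_p)=\sum m_i\,\nu(\alpha_i\otimes p)^2$ equals
$\bigl(c^2+T\,\nu(\sum\alpha_i\otimes\tau_i)^2\bigr)dT$ for some $c\in F$. So
\eqref{eq:CARTIER} gives
\begin{equation}\label{eq:ADJ}
\psi\langle\wp\nu,\xi\rangle
=\psi\Bigl(\nu\bigl(e(\xi')+\textstyle\sum\sigma_i\otimes\tau_i\bigr)\,dT\Bigr).
\end{equation}

For $F$ local or global, let $\Omega_f(F)$ be the set of $\omega\in P_{n-2}\otimes\Omega$
such that $\sum\sigma_i\tau_i=0$. By Lemma \ref{lem:E}, these are exactly the $\omega$ for
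which the equation $e(\xi')=\sum\sigma_i\otimes\tau_i$ has a solution $\xi'\in\cA$. The
solution is unique, and we denote the corresponding element \eqref{eq:XI} by $\xi_\omega$.
Formula \eqref{eq:ADJ} now gives the following.

\begin{prop}\label{prop:CHAR}
If $F$ is local, then $\omega\mapsto\psi\langle\,\cdot\,,\xi_\omega\rangle$ is a bijection
from $\Omega_f(F)$ to the character group of $H_f(F)$.
\end{prop}

Since $\omega=\Delta e(\xi_\omega)$, it follows that $\Omega_f(F)$ is an additive group, and
that neither it nor $\xi_\omega$ depends on $T$. The same holds for a global field, by
passing to a completion.

\section{Pairs of symmetric matrices}
By a \textit{system} we mean a tuple $(\beta;a_1,\dots,a_4)$, where $\beta$ is a pair of
alternating forms on $W$ and $a_i\in W^*$. We attach to it the $\SL_n$-invariants
\[ \sigma_i=\Pf(\beta;a_i)\in P_k,\qquad
\tau_i=\Pf\bigl(\beta;(a_j)_{j\neq i}\bigr)\in P_{k-1}. \]
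They satisfy
\begin{equation}\label{eq:CONE}
\sigma_1\tau_1+\sigma_2\tau_2+\sigma_3\tau_3+\sigma_4\tau_4=0 ,
\end{equation}
which is the equation of pure spinors in dimension eight \cite{Ch}. Indeed, by Zariski
density and Lemma \ref{lem:KRON} we may take $\beta=\beta^0$. Then by Lemma \ref{lem:PF} the
coefficient of each $b_i$ is $(s+t)^{-1}$ times a determinant of degree three with two equal
rows. Let $\cQ$ be the set of solutions $(\sigma,\tau)\in P_k^4\times P_{k-1}^4$ of
\eqref{eq:CONE} whose eight components are coprime.

The group $\SL_4$ acts on systems through $(a_1,\dots,a_4)$, and $g$ sends $(\sigma,\tau)$
to $(g\sigma,{}^tg^{-1}\tau)$. An alternating matrix $\ell=(\ell_{ij})$ of degree four with
entries in $P_1$ acts by
\[ \beta\mapsto\beta+\sum_{i<j}\ell_{ij}\,a_{i'}\wedge a_{j'},\qquad
\{i,j,i',j'\}=\{1,2,3,4\}. \]
By the rule
$\Pf(\beta+c\,a\wedge a';\dots)=\Pf(\beta;\dots)+c\Pf(\beta;a,a',\dots)$, it sends
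$(\sigma,\tau)$ to $(\sigma+\ell\tau,\tau)$. Let $\cG$ be the semidirect product of these
two algebraic groups. Its action commutes with that of $\SL_n$ and preserves $\cQ$.

\begin{lem}\label{lem:GENERIC}
Let $A$ be an infinite subring of $F$. Every $\cG(A)$-orbit in $\cQ$ contains a point with
$\Res(\sigma_1,\sigma_2)\neq0$.
\end{lem}
\begin{proof}
Since $\cG(A)$ is Zariski dense, we may work over $\bar F$. The value of $(\sigma,\tau)$ at
a point of $\mathbb P^1$ is a nonzero point of the quadric cone \eqref{eq:CONE} in
$\bar F^8$. These points form two $\cG$-orbits, given by $\tau=0$ and by $\tau\neq0$. In each
of them the locus $\sigma_1=\sigma_2=0$ has codimension two. Letting the point of
$\mathbb P^1$ vary, we see that the elements of $\cG$ for which $\sigma_1$ and $\sigma_2$
acquire a common zero form a set of codimension at least one.
\end{proof}

\begin{prop}\label{prop:SYSTEM}
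The systems with given invariants $(\sigma,\tau)\in\cQ$ form exactly one
$\SL_n(F)$-orbit, and its isotropy group is trivial.
\end{prop}
\begin{proof}
By Lemma \ref{lem:GENERIC} we may assume that $\sigma_1,\sigma_2$ are coprime. Then so are
the coordinates of $w(\beta)$, and we may take $\beta=\beta^0$ and $a_i=(\sigma_i,b_i)$. An
element $r$ of the isotropy group $P_{n-2}^*$ of $\beta^0$ adds $r(\sigma_i\,\cdot\,)$ to
$b_i$. Since $P_{n-2}=\sigma_1P_{k-1}\oplus\sigma_2P_{k-1}$, there is a unique $r$ which
makes $b_1=b_2=0$. Then Lemma \ref{lem:PF} gives
\begin{equation}\label{eq:BTAU}
\tau_3=B(\sigma_1,\sigma_2)b_4,\qquad\tau_4=B(\sigma_1,\sigma_2)b_3 .
\end{equation}
So $(b_3,b_4)$ corresponds bijectively to $(\tau_3,\tau_4)$, which determines
$(\tau_1,\tau_2)$ by \eqref{eq:CONE}.
\end{proof}

Let $y\in\hat V_F$. The map $v\mapsto y(v,v)$ is additive, so it equals $\sum m_ia_i(v)^2$
for unique linear forms $a_i$. Hence the formula
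\begin{equation}\label{eq:Y}
y=\beta+\sum_{i=1}^4m_i\,a_i\otimes a_i
\end{equation}
gives an $\SL_n(F)$-equivariant bijection between $\hat V_F$ and the set of systems. If the
$m_i$ are regarded as indeterminates, then $\det y$ has degree at most one in each of them,
and the coefficient of $\prod_{i\in I}m_i$ is the determinant of $\beta$ bordered by
$(a_i)_{i\in I}$. Thus
\begin{equation}\label{eq:DET}
\det y=\sum_im_i\sigma_i^2+\sum_i\Bigl(\prod_{j\neq i}m_j\Bigr)\tau_i^2 .
\end{equation}
For our values of the $m_i$ this says $f_y=\sum m_i(\sigma_i+m_i'\tau_i)^2$. Therefore
$f_y=f$ if and only if $\sigma_i=\alpha_i+m_i'\tau_i$, which is the relation in
\eqref{eq:SIGMA}. In this case $(\sigma,\tau)\in\cQ$, because the $\alpha_i$ are coprime. We put
\[ \omega_y=\sum m_i'\tau_i^2\,dT . \]
Proposition \ref{prop:SYSTEM} gives the following.

\begin{prop}\label{prop:SYM}
The map $y\mapsto\omega_y$ induces a bijection $\hat H_f(F)\to\Omega_f(F)$, and the isotropy
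groups in $\SL_n(F)$ are trivial.
\end{prop}

Let $F$ be local, and suppose $f_x=f_y=f$. If $x$ is equivalent to $x_R$ with $R=e^*r$,
$r\in P_{n-2}^*$, we define
\begin{equation}\label{eq:SYMBOL}
[x,y]=\psi\langle R,\xi_{\omega_y}\rangle=\psi\bigl(r(\omega_y)\bigr).
\end{equation}
By Propositions \ref{prop:CHAR} and \ref{prop:SYM}, this identifies $\hat H_f(F)$ with the
character group of $H_f(F)$.

\begin{lem}\label{lem:CANON}
The differential $\omega_y$ does not depend on $T$. The symbol $[x,y]$ is unchanged when the
same element of $\GL_n(F)\times\GL_2(F)$ is applied to $x$ and $y$.
\end{lem}
\begin{proof}
For derivations $\partial_1,\partial_2$ of $F(t)$, put $Y_i=y^{-1}\partial_iy$ and
\[ \eta_y(\partial_1,\partial_2)=\Tr Y_1\Tr Y_2+\Tr(Y_1Y_2). \]
This is alternating, so it is a $2$-form on $F(t)$. (For diagonal $y$ it is the differential
symbol $\sum_{i<j}d\log y_{ii}\wedge d\log y_{jj}$, familiar from \cite{Ka}.) Since $n$ is
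odd, it does not change when scalar matrices are added to the $Y_i$. So it does not change
when $y$ is multiplied by an element of $F(t)^\times$.

Now $f\,\eta_y(\partial_t,\partial_T)$ is the coefficient of $\epsilon_1\epsilon_2$ in
$\det(y+\epsilon_1\partial_ty+\epsilon_2\partial_Ty)$, where $\epsilon_1^2=\epsilon_2^2=0$.
Modulo alternating matrices we have $\partial y\equiv\sum(\partial m_i)\,a_i\otimes a_i$. So
this determinant is given by \eqref{eq:DET}, with $m_i$ replaced by
$m_i+\epsilon_1\partial_tm_i+\epsilon_2\partial_Tm_i$. The infinitesimal change of $\beta$
has no effect, because the Pfaffians appear squared. The coefficient of
$\epsilon_1\epsilon_2$ in the product over $j\neq i$ is $m_i'$. Hence
\[ \eta_y=dt\wedge\omega_y/f , \]
which proves the first assertion.

A change of variables on $W$ of determinant $c$ multiplies $f$ and $\omega_y$ by $c^2$.
Taking it to be $(\lambda,p)\mapsto(c\lambda,c^{-1}p)$, we see that it multiplies $r$ by
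$c^{-2}$.

Next let $\gamma\in\GL_2(F)$ act on binary forms by substitution. The formula for $\eta_y$
gives $\omega_{\gamma y}=(\det\gamma)\,\gamma\omega_y$. On the other hand, we may assume
\[ x(\lambda,p)=\phi_f(\lambda)+\lambda\bigl((s+t)p\bigr)+r\bigl((s+t)p^2\bigr), \]
and substitution in both variables multiplies the bihomogeneous form $s+t$ by $\det\gamma$.
We let $\gamma$ act on $W$ as well, and then divide $p$ by $\det\gamma$. This brings
$\gamma x$ to the same shape, with $(f,r)$ replaced by
$(\gamma f,(\det\gamma)^{-1}\gamma r)$. This change of variables on $W$ preserves the
invariant $\gamma f$, so it has determinant one. In both cases $r(\omega_y)$ is unchanged.
\end{proof}

\section{Numbers of lattices}
In this section and the next, $F$ is local with residue field of order $q$. We take
$T\in\cO$ such that $dT$ has neither a zero nor a pole, for example a prime element. Then
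$c^2+Tc'^2$ is integral if and only if $c$ and $c'$ are, and $\cO$ is self-dual for the
character $c\mapsto\psi(c\,dT)$. Haar measures are normalized by the monomial bases. For a
lattice $M'\subset P_{k-1}$, let $\cS(M')$ and $\cA(M')$ be the lattices of pairs with both
components in $M'\otimes M'$.

We call a pair of lattices $M\subset P_k$, $M'\subset P_{k-1}$ \textit{admissible} if
\[ M'+sM'\subset M,\qquad\vol M=\vol M' . \]
We denote the common volume by $\mu_M$. If $M^\vee\subset P_k^*$ is the dual lattice,
admissibility means that $M^\vee\oplus M'$ has volume one and that $x^0$ is integral on it.
Every lattice in $W$ is of the form
\begin{equation}\label{eq:LATTICE}
\nu\cdot(M^\vee\oplus M')
\end{equation}
for unique $M$ and $M'$, with $\nu$ unique modulo $(M\otimes M')^\vee$. For an admissible
pair, the last lattice has volume $\mu_M^{-n}$.

\begin{lem}\label{lem:FINITE}
If $(M,M')$ is admissible, then $M\subset P_k(\cO)$, $M'\subset P_{k-1}(\cO)$, and
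$|\Res(\sigma_1,\sigma_2)|\leq\mu_M$ for all $\sigma_1,\sigma_2\in M$. In particular, there
are only finitely many admissible pairs for which $M$ contains given coprime forms.
\end{lem}
\begin{proof}
Bordered Pfaffians of $\beta^0$ with elements of $M\oplus M'^\vee$ are integral. By Lemma
\ref{lem:PF}, this gives $M\subset P_k(\cO)$ and
$B(\sigma_1,\sigma_2)M'^\vee\subset P_{k-1}(\cO)$. The inequality follows by comparing
volumes. For the last assertion, we apply it to two general $\cO$-linear combinations of the
given forms.
\end{proof}

We define two functions on $\cQ$. Let $G(\sigma,\tau)$ be the number of lattices of volume
one on which a system with invariants $(\sigma,\tau)$ is integral. Let
\begin{equation}\label{eq:GPRIME}
G'(\sigma,\tau)=\sum_{(M,M')}\mu_M^{-1},
\end{equation}
where the sum is over the admissible pairs such that
\begin{equation}\label{eq:COND}
\sigma_i\in M,\quad\tau_i\in M'\quad(1\leq i\leq4),\qquad
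e^{-1}\Bigl(\sum\sigma_i\otimes\tau_i\Bigr)\in\cA(M').
\end{equation}
Both functions vanish unless $\sigma$ and $\tau$ are integral.

Both are also $\cG(\cO)$-invariant. This is clear for $G$. For $G'$, note that $\SL_4$
preserves $\sum\sigma_i\otimes\tau_i$, while $\ell$ adds
$\sum_{i<j}\ell_{ij}(s)(\tau_i\otimes\tau_j+\tau_j\otimes\tau_i)$ to it, and this lies in
$e(\cA(M'))$ when all $\tau_i\in M'$. By Lemmas \ref{lem:GENERIC} and \ref{lem:FINITE}, the
sum \eqref{eq:GPRIME} is finite.

If $y$ corresponds to $(\sigma,\tau)$, then \eqref{eq:Y} and our choice of $T$ give
\begin{equation}\label{eq:JHAT}
\hat J(y)=G(\sigma,\tau).
\end{equation}

We turn to quadratic pairs. For a Schwartz function $\Phi$ on $\cR$, we define a finitely
supported function on $H_f(F)$ by
\[ J_\Phi(x_R)=\int_N\Phi(R+\wp\nu)\,d\nu . \]
Every finitely supported function arises in this way, as $\wp N$ is open. Put
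$\hat\Phi(\xi)=\int_\cR\Phi(R)\psi\langle R,\xi\rangle\,dR$. Since $\wp$ has Jacobian one and
kernel $\Gamma_f(F)$, we have
\begin{equation}\label{eq:PUSH}
\hat\Phi(\xi_{\omega_y})=\frac1{|\Gamma_f(F)|}\sum_{x\in H_f(F)}[x,y]\,J_\Phi(x).
\end{equation}

\begin{prop}\label{prop:QCOUNT}
Let $\Phi_f=\sum\mu_M^{\,n}\,\mathbf 1_{\cS(M')^\vee}$, where the sum is over the admissible
pairs with $\alpha_1,\dots,\alpha_4\in M$. Then $J=J_{\Phi_f}$ on $H_f(F)$. If
$y\in\hat H_f(F)$ corresponds to $(\sigma,\tau)$, then
\[ \frac1{|\Gamma_f(F)|}\sum_{x\in H_f(F)}[x,y]\,J(x)=G'(\sigma,\tau). \]
\end{prop}
\begin{proof}
The sum defining $\Phi_f$ is finite by Lemma \ref{lem:FINITE}. By \eqref{eq:WP}, the lattice
\eqref{eq:LATTICE} is counted by $J(x_R)$ if and only if $(M,M')$ is admissible, $\phi_f$ is
integral on $M^\vee$, and $R+\wp\nu$ is integral on $M'$. The second condition means that
all $\alpha_i\in M$, and the third means that $R+\wp\nu\in\cS(M')^\vee$. This proves
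$J=J_{\Phi_f}$.

The lattice $\cS(M')$ has volume $\mu_M^{2(k+1)}=\mu_M^{n+1}$. Hence
$\hat\Phi_f(\xi_{\omega_y})$ is the sum of $\mu_M^{-1}$ over the admissible pairs with all
$\alpha_i\in M$ and $\xi_{\omega_y}\in\cS(M')\,dT$. By \eqref{eq:XI}, the last condition
means that all $\tau_i\in M'$ and $\xi'\in\cA(M')$. When it holds, $\alpha_i\in M$ is
equivalent to $\sigma_i\in M$. So we recover the conditions \eqref{eq:COND}, and
\eqref{eq:PUSH} completes the proof.
\end{proof}

Suppose now that $\sigma\in P_k^4$ and that $\sigma_1,\sigma_2$ are coprime. The solutions
$\tau$ of \eqref{eq:CONE} form a vector space $Z_\sigma$ with coordinates $(\tau_3,\tau_4)$.
We regard $B^{-1}=B(\sigma_1,\sigma_2)^{-1}$ as a symmetric bilinear form on $P_{k-1}$, and put
\[ \{\tau,\tau'\}=B^{-1}(\tau_3,\tau_4')+B^{-1}(\tau_4,\tau_3'),\qquad
d\tau=\frac{d\tau_3\,d\tau_4}{|\Res(\sigma_1,\sigma_2)|}. \]
The measure $d\tau$ is self-dual for this pairing. So the Fourier transform
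\[ \mathcal F\varphi(\tau)=\int_{Z_\sigma}\varphi(\tau')\,\psi(\{\tau,\tau'\}dT)\,d\tau' \]
satisfies $\mathcal F^2=1$. By Lemma \ref{lem:FINITE}, $G'(\sigma,\cdot)$ is a Schwartz
function on $Z_\sigma$.

\begin{prop}\label{prop:FOURIER}
If $\sigma_1,\sigma_2$ are coprime, then $G(\sigma,\cdot)=\mathcal F\,G'(\sigma,\cdot)$.
\end{prop}
\begin{proof}
We take the system with $\beta=\beta^0$, $a_i=(\sigma_i,b_i)$ and $b_1=b_2=0$. By
\eqref{eq:BTAU}, we have $\sum b_i(\tau_i')=\{\tau,\tau'\}$ for $\tau'\in Z_\sigma$. Define
\[ \Pi:\cA\oplus P_{k-1}^4\to P_k\otimes P_{k-1},\qquad
\Pi(\xi',\tau')=e(\xi')+\sum\sigma_i\otimes\tau_i' . \]
The lattice \eqref{eq:LATTICE} is counted by $G(\sigma,\tau)$ if and only if $(M,M')$ is
admissible, and the polar form of $e^*\nu$ and the linear forms
$b_i+\nu(\sigma_i\otimes\cdot\,)$ are integral on $M'$. These integrality conditions say
that the linear form $\nu(\Pi(\xi',\tau'))+\sum b_i(\tau_i')$ is integral on the lattice
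\[ \Lambda_{M'}=\cA(M')\oplus M'^4,\qquad\vol\Lambda_{M'}=\mu_M^{2(k-1)+4}=\mu_M^{n+1}. \]
Summing over the admissible pairs with all $\sigma_i\in M$, we obtain
\[ G(\sigma,\tau)=\sum_{(M,M')}\mu_M^{-1}\int_N\int_{\Lambda_{M'}}
\psi\Bigl(\bigl(\nu(\Pi(\xi',\tau'))+\textstyle\sum b_i(\tau_i')\bigr)dT\Bigr)
\,d(\xi',\tau')\,d\nu . \]
By Lemma \ref{lem:E} and Sylvester's formula for the resultant, the restriction of $\Pi$ to
the variables $(\xi',\tau_1',\tau_2')$ is an isomorphism whose determinant has absolute
value $|\Res(\sigma_1,\sigma_2)|$. The kernel of $\Pi$ consists of the points with
$\tau'\in Z_\sigma$ and $\xi'=e^{-1}(\sum\sigma_i\otimes\tau_i')$. By Fourier inversion, the
double integral is therefore the integral of $\psi(\{\tau,\tau'\}dT)\,d\tau'$ over those
$\tau'\in Z_\sigma$ for which $(\sigma,\tau')$ satisfies \eqref{eq:COND}. This proves the
proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:LOCAL}}
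By \eqref{eq:JHAT} and Proposition \ref{prop:QCOUNT}, it remains to show that $G=G'$. We
need the following lemma. Its second half is a version of the Brian\c{c}on--Skoda theorem
(cf.\ \cite{LT}), but we give a direct proof.

\begin{lem}\label{lem:SMALL}
Assume $q>k$, and let $\sigma_1,\sigma_2\in P_k(\cO)$ be coprime. Call $\rho\in P_{k-1}$
\textup{small} if
\[ |\Res(\sigma_1+\ell_1\rho,\ \sigma_2+\ell_2\rho)|\leq|\Res(\sigma_1,\sigma_2)|
\quad\text{for all }\ell_1,\ell_2\in P_1(\cO). \]
If $\rho$ and $\rho'$ are small, then $B(\sigma_1,\sigma_2)^{-1}(\rho,\rho')\in\cO$.
\end{lem}
\begin{proof}
We first show that a small $\rho$ satisfies
\begin{equation}\label{eq:DOM}
|\rho(z)|\leq\max(|\sigma_1(z)|,|\sigma_2(z)|)
\end{equation}
for every point $z=(z_1,z_2)$ with $\max|z_i|=1$ over any valued extension of $F$. Choose
$u\in\{u_1,u_2\}$ with $|u(z)|=1$, and consider the polynomial
\[ \Res(\sigma_1+c_1u\rho,\ \sigma_2+c_2u\rho)/\Res(\sigma_1,\sigma_2). \]
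It has degree at most $k$ in each $c_i$, has constant term $1$, and takes integral values
for $c_1,c_2\in\cO$. Since $q>k$, Lagrange interpolation shows that its coefficients are
integral. So it has no zero with $|c_1|,|c_2|<1$. If \eqref{eq:DOM} failed, then
$c_i=\sigma_i(z)/(u\rho)(z)$ would be such a zero.

The right hand side of \eqref{eq:DOM} is at least $|\Res(\sigma_1,\sigma_2)|$, so it is
unchanged by a sufficiently small perturbation of $\sigma_1$. We shall use only
\eqref{eq:DOM} for $\rho$ and $\rho'$. By continuity we may therefore assume that
$\sigma_1(t)$ has $k$ distinct roots.

Let $c$ be an indeterminate and let $A\subset F(c)$ be the ring of the Gauss valuation. It
is a discrete valuation ring, stable under $\partial=\partial/\partial c$. The polynomial
$g=\sigma_1+c\sigma_2$ is irreducible and separable of degree $k$ over $F(c)$. Let $\theta$
be a root and put $E=F(c)(\theta)$. The derivation $\partial$ extends to $E$, with
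$\partial\theta=\sigma_2(\theta)/g'(\theta)$. We put
\[ \zeta=\rho(\theta)/\sigma_2(\theta),\qquad\zeta'=\rho'(\theta)/\sigma_2(\theta). \]
For each extension of the valuation to $E$, \eqref{eq:DOM} gives
$\max(1,|\theta|)\,|\rho(\theta)|\leq|\sigma_2(\theta)|$, and likewise for $\rho'$. So
$\zeta,\theta\zeta,\zeta',\theta\zeta'$ are integral over $A$.

The value of $B=B(\sigma_1,\sigma_2)=B(g,\sigma_2)$ at a pair $(\theta_i,\theta_j)$ of roots
of $g$ is $0$ for $i\neq j$ and $g'(\theta_i)\sigma_2(\theta_i)$ for $i=j$. Hence, with the
trace taken from $E$ to $F(c)$,
\[ B^{-1}(\rho,\rho')=\Tr\frac{\rho(\theta)\rho'(\theta)}{g'(\theta)\sigma_2(\theta)}
=\Tr(\zeta\zeta'\,\partial\theta)
=\Tr\bigl(\zeta'\,\partial(\theta\zeta)\bigr)+\Tr(\theta\zeta'\,\partial\zeta). \]
It suffices to show that $\Tr(z'\,\partial z)\in A$ whenever $z,z'\in E$ are integral over
$A$. Take an $A$-basis of the integral closure of $A$ in $E$, and let $Y,Y'\in M_k(A)$ be
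the matrices of $z,z'$. In these coordinates the derivation of $E$ has the form
$\partial+C$ for some matrix $C$ over $F(c)$. So the matrix of $\partial z$ is
$\partial Y+[C,Y]$. Since $Y$ and $Y'$ commute, we get
$\Tr(z'\,\partial z)=\Tr(Y'\,\partial Y)\in A$.
\end{proof}

\begin{prop}\label{prop:EQUAL}
We have $G=G'$ on $\cQ$.
\end{prop}
\begin{proof}
Put $D=G-G'$.

Case 1. $q>k$. Suppose $D\neq0$. The set where $D\neq0$ consists of integral points and is
stable under $\cG(\cO)$. We choose a point in it at which $|\Res(\sigma_1,\sigma_2)|$ is
largest, and we fix its component $\sigma$. This largest value is positive by Lemma
\ref{lem:GENERIC}. By Proposition \ref{prop:FOURIER}, $\varphi=D(\sigma,\cdot)$ is a nonzero
Schwartz function on $Z_\sigma$ with
\[ \mathcal F\varphi=-\varphi . \]
Let $\Sigma$ be its support.

Let $\tau\in\Sigma$, $j\in\{3,4\}$ and $\ell_1,\ell_2\in P_1(\cO)$. An element of $\cG(\cO)$
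moves $(\sigma,\tau)$ to a point whose first two components are $\sigma_1+\ell_1\tau_j$ and
$\sigma_2+\ell_2\tau_j$. By the choice of $\sigma$, it follows that $\tau_3$ and $\tau_4$ are
small. So Lemma \ref{lem:SMALL} gives $\{\tau,\tau'\}\in\cO$ for all $\tau,\tau'\in\Sigma$.

Put $I=\int\varphi$. For $\tau\in\Sigma$ we now have
$\varphi(\tau)=-\mathcal F\varphi(\tau)=-I$. Integrating over $\Sigma$ gives
$I=-I\vol\Sigma$. Hence $I=0$ and $\varphi=0$, a contradiction.

Case 2. $q$ is arbitrary. Fix $(\sigma,\tau)\in\cQ$. We may assume that $\sigma_1,\sigma_2$
are coprime. Let $D_d$ be the value of $D(\sigma,\tau)$ computed over the unramified
extension of $F$ of degree $d$.

By Lemma \ref{lem:FINITE}, the lattices $M,M'$ which occur lie between two multiples of the
standard lattices, independent of $d$. The same is true of the lattices \eqref{eq:LATTICE}
counted by $G$, since $\Pi$ is surjective and so the integrality of $\nu\circ\Pi+\sum b_i$
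on $\Lambda_{M'}$ bounds $\nu$. Our integrality conditions define closed subschemes of
Grassmannians over $\mathbb F_q$, or of products of two of them. Hence $D_d$ is a finite sum
of terms $\pm q^{jd}|Y(\mathbb F_{q^d})|$, where the integers $j$ and the projective schemes
$Y$ do not depend on $d$.

By the rationality of the zeta function of a scheme of finite type over a finite field
\cite{Dw}, there are constants $c_i$ and distinct nonzero $\lambda_i$ such that
$D_d=\sum c_i\lambda_i^d$ for all $d\geq1$. By Case 1, $D_d=0$ for large $d$. So all $c_i$
vanish, and $D_1=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:LOCAL}. We have also shown that both sides are
equal to the sum \eqref{eq:GPRIME}. For $n=3$ this takes the following form.

\begin{cor}\label{cor:FORMULA}
Let $n=3$ and let $T=\pi$ be a prime element. Write
$f=u_2(\alpha_1^2+\pi\alpha_2^2)+u_1(\alpha_3^2+\pi\alpha_4^2)$ with linear forms
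$\alpha_i$. Let $c_j$ be the number of sublattices of index $q^j$ in $\cO u_1+\cO u_2$ which
contain all the $\alpha_i$. Then both sides of Theorem \ref{thm:LOCAL} are equal to
$\sum c_jq^j$, where $j\geq0$ runs over the integers for which $\pi^{-2j}\omega_y/d\pi$ is
integral.
\end{cor}
\begin{proof}
For $k=1$ we have $\cA=0$, and an admissible pair consists of $M'=\pi^j\cO$ and any
sublattice $M\subset P_1(\cO)$ of index $q^j$. Now use \eqref{eq:SIGMA} and \eqref{eq:COND}.
\end{proof}

\section{Proof of Theorem \ref{thm:GLOBAL}}
For a place $v\in U$, let $J_v(x)$ (resp.\ $\hat J_v(y)$) be the number of lattices in
$K_v^n$ with determinant $\mathcal D_v$ on which $x$ (resp.\ $y$) takes values in
$\mathcal E_v$. An element of $\GL_n(K_v)\times\GL_2(K_v)$ carries $\mathcal D_v$ and
$\mathcal E_v$ to the standard lattices. So Theorem \ref{thm:LOCAL} and Lemma
\ref{lem:CANON} give
\begin{equation}\label{eq:ALLV}
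\hat J_v(y)=\frac1{|\Gamma_f(K_v)|}\sum_{x\in H_f(K_v)}[x,y]\,J_v(x).
\end{equation}
For $v\in S$, we let $J_v$ be the characteristic function of $x_v$, and we define
$\hat J_v$ by \eqref{eq:ALLV}.

A pair on $U$ with given generic fibre amounts to a choice of a lattice at each $v\in U$,
almost all of them standard, up to the action of the isotropy group over $K$. Hence the two
sides of the theorem are
\begin{equation}\label{eq:SIDES}
\frac1{|\Gamma_f(K)|}\sum_{x\in H_f(K)}\prod_vJ_v(x)\qquad\text{and}\qquad
\sum_{y\in\hat H_f(K)}\prod_v\hat J_v(y).
\end{equation}

Fix $T\in K\smallsetminus K^2$ and write $f$ as in \eqref{eq:ALPHA}. At almost all $v$, the
bundles are standard, $T$ is as required in Section 5, and two fixed general linear
combinations of the $\alpha_i$ have unit resultant. By Lemma \ref{lem:FINITE}, the function
$\Phi_f$ of Proposition \ref{prop:QCOUNT} is then the characteristic function of
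$\cR(\cO_v)$. So there is a Schwartz function $\Phi=\prod\Phi_v$ on the adelic space
$\cR_{\mathbb A}$ such that $J_v=J_{\Phi_v}$ for every $v$.

The characters of $\cR_{\mathbb A}/\cR_K$ are the maps
$R\mapsto\prod_v\psi_v\langle R_v,\xi\rangle$ with $\xi\in\cS_K\otimes\Omega_K$. For
$\nu\in N_{\mathbb A}$, the Poisson summation formula reads
\[ \sum_{R\in\cR_K}\Phi(R+\wp\nu)
=\frac1{\vol(\cR_{\mathbb A}/\cR_K)}\sum_\xi\hat\Phi(\xi)\prod_v\psi_v\langle\wp\nu_v,\xi\rangle , \]
where both sums are finite.

We integrate this over the compact group $N_{\mathbb A}/N_K$. Its volume equals that of
$\cR_{\mathbb A}/\cR_K$, because $\dim N=\dim\cR$. By Proposition \ref{prop:QUAD}, the left
hand side unfolds to the first expression in \eqref{eq:SIDES}. On the right hand side,
\eqref{eq:ADJ} shows that exactly the terms $\xi=\xi_\omega$ with $\omega\in\Omega_f(K)$
survive. By Proposition \ref{prop:SYM}, \eqref{eq:PUSH} and \eqref{eq:ALLV}, their sum is
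the second expression in \eqref{eq:SIDES}. This proves the identity. The case $x_S=0$ shows
that $\hat L(f)$ is finite. \qed

\begin{cor}\label{cor:QUARTIC}
Let $\mathbb F$ be a finite field of characteristic two, $A=\mathbb F[T]$ and
$K_\infty=\mathbb F((1/T))$. Let $f$ be a binary cubic form over $A$ of nonzero
discriminant. Let $h^+(f)$ be the weighted number of $\SL_3(A)$-orbits of pairs of ternary
quadratic forms over $A$ which have invariant $f$ and a common zero in
$\mathbb P^2(K_\infty)$. Let $\hat h(f)$ be the number of orbits of pairs of symmetric
matrices over $A$ with invariant $f$. Then
\[ \hat h(f)=4h^+(f),\qquad 2h^+(f)\qquad\text{or}\qquad h^+(f) \]
according as $f$ has three roots, one root or no root in $\mathbb P^1(K_\infty)$.
\end{cor}
\begin{proof}
For $k=1$ we have $N=P_1^*$ and $\cR=P_1$. The linear forms $\alpha_i$ span $P_1$, so $x_R$
has no zero $(\lambda,0)$ over $K_\infty$ with $\lambda\neq0$. Since
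$x_R(\lambda,1)=\wp\lambda+R$, the only orbit over $K_\infty$ with a common zero is $0$.

Write $f=\sum f_it^i$ and $\lambda_i=\lambda(s^i)$. The equation $\wp\lambda=0$ reads
\[ f_0\lambda_0^2+f_2\lambda_1^2=\lambda_1,\qquad f_1\lambda_0^2+f_3\lambda_1^2=\lambda_0 . \]
Multiplying these by $\lambda_0$ and $\lambda_1$ and adding, we see that a nonzero solution
gives a root $(\lambda_1:\lambda_0)$ of $f$. The left hand sides are the partial derivatives
of $f$, so each simple root comes from exactly one nonzero solution. Thus
$|\Gamma_f(K_\infty)|$ is one more than the number of roots. Now apply Theorem
\ref{thm:GLOBAL} with $S=\{\infty\}$ and $x_\infty=0$.
\end{proof}

\begin{rem}
If $f$ is not square free, the weighted number of quadratic pairs can be infinite. Take
$U=X$, trivial $\mathcal E$ and $\mathcal D$, and $f=u_1^2u_2$. For every line bundle
$\mathcal L$, the form $u_1v_1v_2+u_2v_3^2$ on
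$\mathcal L\oplus\mathcal L^{-1}\oplus\cO_X$ has invariant $f$, and its automorphism group
has order bounded independently of $\mathcal L$.
\end{rem}

\end{document}
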